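# Bijective λ-Terms Are Invertible in $\mathcal H^*$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closed λ-term acts by application on the closed terms modulo any λ-theory. We prove that modulo $\mathcal H^*$, the greatest consistent sensible λ-theory, this action is a bijection only if the term has a two-sided inverse. Folkerts established this for βη-conversion in the 1990s. As far as we know, the question had remained open for $\mathcal H^*$.

We determine in fact all the λ-definable bijections between finite powers of the closed term model. They permute the coordinates and apply a hereditary permutator to each of them. In particular, no λ-term is a bijective pairing.

The proof rests on the idea behind the extensional Taylor expansion of Blondeau-Patissier, Clairambault and Vaux Auclair: Nakajima trees are approximated by finite terms in infinitely η-long form, whose streams of arguments are ultimately empty. The nodes of such approximants can be counted. Injectivity gives one inequality between the size of an approximant and that of its image, and surjectivity gives the other, through a dimension argument.

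**Keywords:** λ-calculus, invertibility, Nakajima trees, hereditary permutators

## 1 Introduction

A λ-term can be a permutation in two senses. It may have an inverse for composition, which is an equation in the calculus. Or it may permute the closed terms, which is a property of a set-theoretic map and provides no term for the inverse. The first notion has been well understood since 1980. We first recall what is known about the second, and why finite approximants in infinitely η-long form are suited to it.

### 1.1 Invertible terms and bijective terms

**The theory $\mathcal H^*$.** A λ-theory is a congruence on λ-terms that contains β-conversion. The least extensional one is $\lambda\eta$. At the other end, $\mathcal H^*$ equates $M$ and $N$ when, for every context $C$, the terms $C[M]$ and $C[N]$ are both solvable or both unsolvable. It is the theory of Scott's model $D_\infty$ [10, 14], and it coincides with equality of Nakajima trees [13]. We write $\mathcal M$ for the set of closed terms modulo $\mathcal H^*$.

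**Invertible terms.** A closed term $F$ is **invertible** in a theory if that theory proves $F\circ G=G\circ F=\mathbf I$ for some $G$.

A closed term $H$ is a **hereditary permutator** if the Böhm tree of $Hx$ contains no $\bot$, has head variable $x$, and has only nodes of the form $\lambda z_1\dots z_k.\,h\,M_1\cdots M_k$, where the head variables of $M_1,\dots,M_k$ are $z_1,\dots,z_k$ in some order.

**Fact 1.1** (Dezani [8], Bergstra and Klop [4]). *The terms invertible in $\lambda\eta$ are the hereditary permutators with a finite Böhm tree. The terms invertible in $\mathcal H^*$ are all the hereditary permutators.*

The theories in between have recently been studied by Bucciarelli, De Faveri, Manzonetto and Salibra [6].

**Bijective terms.** Call $F$ **bijective** in a theory if $X\mapsto FX$ is a bijection of the closed terms modulo that theory. Invertible terms are bijective. Barendregt asked whether the converse holds in $\lambda\eta$, and Folkerts [9] proved that it does; see [3] for an account. We have found no answer in the literature for $\mathcal H^*$, the other theory of Fact 1.1.

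The question cannot be reduced to its two halves, since an injective term need not have a left inverse.

**Example 1.2.** Enumerate the closed terms effectively as $M_0,M_1,\dots$, and define $F$ by a fixed point so that $Fx$ is the infinite list $\langle xM_0,\langle xM_1,\dots\rangle\rangle$. Then $F$ is injective on $\mathcal M$, because $\mathcal H^*$ satisfies the ω-rule [1]. But in any reduct of $L(Fx)$ with $L$ closed, $x$ occurs only applied to a closed term. So $L(Fx)$ never equals $x$ in $\mathcal H^*$.

### 1.2 Towards $\mathcal H^*$

Folkerts's theorem does not transfer to $\mathcal H^*$. Identifying more terms makes surjectivity easier to obtain, and an infinite η-expansion of the identity is bijective in $\mathcal H^*$ without being so in $\lambda\eta$. Nor does the result follow from general properties of definable maps.

**Example 1.3.** Let $\mathbb N_\bot$ be the flat domain of natural numbers. Send $\bot$ to $(\bot,\bot)$, and let the numbers enumerate all other elements of $\mathbb N_\bot\times\mathbb N_\bot$. This is a computable, continuous and sequential bijection, and its inverse is not monotone.

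Here one piece of input accounts for two pieces of output. We have to show that a bijective λ-term cannot do this, so we would like to count nodes. But every Nakajima tree other than $\bot$ is infinite, and there is no least one with a given head variable.

**Finite terms in infinitely η-long form.** Extensional Taylor expansion [5] removes this obstacle. Its terms abstract a whole sequence of variables at once, and apply their head to an infinite stream of bags of arguments, of which only finitely many are non-empty. These terms are finite, so properties of $\mathcal H^*$ can be proved by induction on their size.

We use the normal terms of that calculus whose bags have at most one element, and call tuples of them *finite forests*. We need this syntax and this method, but not the coefficients of the expansion.

### 1.3 Our contributions

Let $m,n\ge1$. Closed terms $F_0,\dots,F_{m-1}$ define a map $\vec F:\mathcal M^n\to\mathcal M^m$, which sends $\vec X$ to $(F_jX_0\cdots X_{n-1})_{j<m}$.

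**Theorem 1.4.** *The following are equivalent.*

1. *The map $\vec F$ is bijective.*
2. *It is injective, and its range contains every tuple of closed terms with finite Böhm trees.*
3. *We have $m=n$, and there are a permutation $\pi$ and hereditary permutators $H_j$ such that $F_j=\lambda x_0\dots x_{n-1}.\,H_j\,x_{\pi(j)}$ in $\mathcal H^*$ for all $j$.*

**Corollary 1.5.** *A closed term is bijective in $\mathcal H^*$ if and only if it is invertible in $\mathcal H^*$. No closed term defines a bijection from $\mathcal M^2$ to $\mathcal M$.*

Barendregt [2] showed that there is no definable surjective pairing with definable projections. For $\mathcal H^*$, the second statement drops every assumption on the projections.

**Counting nodes.** Each node of the output is computed by inspecting finitely many nodes of the input. We show that injectivity forces every input node to be the *only* node inspected for some output node. An input is therefore no larger than its image.

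For the converse inequality, we attach to each node of a Nakajima tree an integer, its *shift*: the number of abstractions minus the number of arguments. The shifts of the output are affine functions of the shifts of the input. Surjectivity lets the former vary freely, so the input cannot have fewer nodes than the output.

**Comparison with earlier work.** The closest result is that of Folkerts, which we do not use. Our evaluation device is Krivine's machine [12] with an oracle for the input, in the spirit of the machines for abstract Böhm trees of Curien and Herbelin [7]. Shifts appear as the offsets of copycat behaviour in the game model of Ker, Nickau and Ong [11]. The two counting arguments are, to our knowledge, new.

**How to read this paper.** Section 2 fixes notation, and Section 3 extends $\vec F$ to forests. Section 4 contains the counting arguments and inverts $\vec F$ on finite forests. Section 5 shows that this inverse preserves λ-definability, and deduces Theorem 1.4.

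## 2 Preliminaries on streams and forests

**Streams.** A **stream** is an infinite sequence $S=(S[l])_{l\in\mathbb N}$ of terms. We write $u::S$ for $S$ with $u$ added in front, and $S{\uparrow}k$ for $S$ without its first $k$ elements. We fix distinct variables $y^k_j$ for $k,j\in\mathbb N$, of **level** $k$ and **index** $j$, and write $Y^k$ for the stream $(y^k_j)_j$.

The **head machine** rewrites pairs of a term and a stream, by the rules

$$(tu\mid S)\to(t\mid u::S),\qquad(\lambda z.t\mid u::S)\to(t[u/z]\mid S).$$

It **halts** when the term is a variable. Its steps are stable under substitution for free variables, and they perform head reduction. This gives the following.

**Fact 2.1.** *Let $M$ have no free variable of level $k$. The run from $(M\mid Y^k)$ halts if and only if $M$ is solvable. If the head reduction of $M$ ends with $\lambda y^k_0\dots y^k_{N-1}.\,h\,M_0\cdots M_{R-1}$, the final state is $(h\mid M_0::\cdots::M_{R-1}::Y^k{\uparrow}N)$.*

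**Forests.** A **position** is a non-empty finite sequence $q$ of natural numbers, its **entries**. Its length is $|q|$ and its children are the $ql$ for $l\in\mathbb N$. A **label** at $q$ is a variable whose level is between $1$ and $|q|$. The level says which prefix of $q$ binds that variable.

An $n$-**forest** is a partial function $a$ assigning labels to positions. Its domain must be closed under non-empty prefixes, and contain only positions with first entry below $n$. We use the following vocabulary.

- The **roots** are the positions $0,\dots,n-1$.
- The **nodes** of $a$ are the elements of its domain, and $\#a$ is their number.
- A **cell** of $a$ is a root, or a child of a node, that is not itself a node.
- For a cell $q$ and a label $v$ at $q$, the forest $a+(q{:}v)$ is $a$ extended by that node.

Forests are ordered by inclusion. We write $a,b$ for finite forests and $\mathbf a,\mathbf b$ for arbitrary ones.

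**The forest of a tuple of terms.** Let $\vec X=(X_0,\dots,X_{n-1})$ be closed terms. We define a forest $\mathcal N(\vec X)$ and terms $X_q$ by induction on $q$, starting from the roots. If the run from $(X_q\mid Y^{|q|})$ halts in $(h\mid S)$, then $q$ is a node with label $h$, and $X_{ql}=S[l]$. Otherwise $q$ is a cell.

The free variables of $X_q$ have level below $|q|$. The same definition applies to terms with free variables of level $0$, which may then occur as labels. The trees of $\mathcal N(\vec X)$ are the Nakajima trees of the $X_i$.

**Fact 2.2** ([13], [1, Chapter 19]). *Two terms are equal in $\mathcal H^*$ if and only if they have the same Nakajima tree.*

We call a forest **definable** if it is $\mathcal N(\vec X)$ for some closed $\vec X$.

If $X_q$ is a variable $h$, the subtree at $q$ is the **copycat tree** of $h$. It has label $h$ at $q$, and label $y^{|q'|}_l$ at $q'l$ for every $q'$ extending $q$, including $q$ itself.

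By Fact 2.1, each node $q$ of a definable forest has a **shift** $\delta(q)=N-R$. For all large $l$ we have $X_{ql}=y^{|q|}_{l+\delta(q)}$, so the shift depends only on the forest.

A Böhm-like tree is a possibly infinite tree whose nodes specify finitely many abstractions, a head variable and a number of children, some of which may be undefined.

**Fact 2.3** ([1, Theorem 10.1.23]). *A closed Böhm-like tree that is partial computable, as a function of the position, is the Böhm tree of a closed term.*

**Padding.** No non-empty finite forest is definable, but each can be made so. Let $a$ be finite. Choose for each node $q$ two **arities** $N_q,R_q$, larger than all entries of nodes and all indices of labels in $a$. Put $A_q=\Omega$ for cells, and for nodes put

$$A_q=\lambda y^{|q|}_0\dots y^{|q|}_{N_q-1}.\;a(q)\,A_{q0}\cdots A_{q(R_q-1)}.$$

The terms at the roots are closed and have finite Böhm trees. Their forest $a^{N,R}$ is the **padding** of $a$. It consists of $a$ together with the copycat tree of $y^{|q|}_{l-R_q+N_q}$ at $ql$, for each node $q$ of $a$ and each $l\ge R_q$. Its shift at $q$ is $N_q-R_q$.

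## 3 Applying terms to forests

We now fix $F_0,\dots,F_{m-1}$ and extend $\vec F$ to all $n$-forests, keeping track of which input nodes are inspected for each output node. Input positions are written $q$, and output positions $p$.

### 3.1 The probing machine

We extend terms with **constants** $\langle q;E\rangle$, where $E=(E_1,\dots,E_{|q|-1})$ is a list of streams. Such a constant stands for the input at $q$, with the variables of level $k$ bound to $E_k$. For a root $i$ we just write $\langle i\rangle$. If $E$ has length $|q|$, then $\langle q{*};E\rangle$ denotes the stream $(\langle ql;E\rangle)_l$.

All streams have a finite presentation

$$u_0::\cdots::u_{r-1}::B{\uparrow}s,$$

whose **base** $B$ is some $Y^k$ or some $\langle q{*};E\rangle$. Terms and streams are generated together by induction. Substitution does not enter constants.

**Definition 3.1.** The **probing machine** on a forest $\mathbf a$ has the two rules of the head machine, and the following rule, a **probe** of $q$:

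$$(\langle q;E\rangle\mid S)\to(E'_k[j]\mid\langle q{*};E'\rangle)\qquad\text{if }\mathbf a(q)=y^k_j,\text{ where }E'=(E,S).$$

If $q$ is not a node of $\mathbf a$, the machine **blocks** at $q$.

We define an $m$-forest $\Phi(\mathbf a)$ and terms $t_p$ by induction. For a root $j$, let $t_j=F_j\langle0\rangle\cdots\langle n-1\rangle$. The **run at** $p$ starts from $(t_p\mid Y^{|p|})$. If it halts in $(h\mid S)$, then $\Phi(\mathbf a)(p)=h$ and $t_{pl}=S[l]$. If it blocks or never ends, $p$ is a cell.

**Example 3.2.** For $F=\lambda xzz'.\,xz'z$, the run at the root reaches $(\langle0\rangle\mid y^1_1::y^1_0::Y^1{\uparrow}2)$, probes the root, and halts. For $F=\lambda x.\,x\mathbf I$ and the one-node forest with label $y^1_0$, it probes the root and then blocks at its first child.

Two observations follow by induction on runs.

**(P1)** If $\langle q;E\rangle$ occurs in the run at $p$ and $k<|q|$, then the prefix of $q$ of length $k$ has been probed with the stream $E_k$. This happened earlier in that run, or in the run at a proper prefix of $p$. In particular, the machine only blocks at cells.

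**(P2)** Enlarging $\mathbf a$ changes a run only by continuing it where it was blocked. Each node of $\Phi(\mathbf a)$ depends on finitely many probes. So $\Phi$ is monotone and preserves directed unions.

**Offsets.** Consider a halting run at $p$ which probes $q_1,\dots,q_e$ in this order, possibly with repetitions. Let $B_0=Y^{|p|}$, and let $B_i$ be the base created by the $i$-th probe. Let $S_{i-1}$ be the stream with which that probe is made, and $S_e$ the final stream.

The machine passes from $B_i$ to $S_i$ by pushing and popping only. So $S_i$ consists of some $r_i$ terms followed by $B_i{\uparrow}s_i$, that is,

$$S_i[l]=B_i[l+s_i-r_i]\qquad\text{for }l\ge r_i.\tag{1}$$

We call $r_i,s_i$ the **offsets** of the run.

### 3.2 Adequacy

**Lemma 3.3.** *If $\mathbf a=\mathcal N(\vec X)$, then $\Phi(\mathbf a)=\mathcal N(\vec F\vec X)$.*

*Proof.* We translate terms and streams, the latter elementwise, by replacing each constant $\langle q;E\rangle$ with

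$$[\![\langle q;E\rangle]\!]=X_q\{[\![E_k]\!][j]/y^k_j\}_{k,j}.$$

This is an induction on the nesting depth of constants. A head machine step translates to one head machine step.

Consider a state $(\langle q;E\rangle\mid S)$ and put $E'=(E,S)$. Its translation is the instance of $(X_q\mid Y^{|q|})$ under the substitution $Y^k\mapsto[\![E'_k]\!]$. There are two cases.

- If $q$ is a cell, the head machine runs forever from this state.
- If $\mathbf a(q)=y^k_j$, it reaches the instance of $(y^k_j\mid(X_{ql})_l)$. This is the translation of the state after the probe.

In the second case, the head machine takes no step only if $X_q$ is a variable. Then $k<|q|$, and the new term $E_k[j]$ has smaller nesting depth than $\langle q;E\rangle$. So an infinite run translates to an infinite run.

Thus the run at $p$ halts if and only if the head machine halts from $([\![t_p]\!]\mid Y^{|p|})$, and the final states then correspond. By induction on $p$, the term of $\vec F\vec X$ at position $p$ is $[\![t_p]\!]$, and the two forests agree. ∎

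The proof also describes the translated bases. If the head normal form of $X_{q_i}$ has $N$ abstractions and $R$ arguments, then

$$[\![B_i]\!]\text{ consists of instances of these }R\text{ arguments, followed by }[\![S_{i-1}]\!]{\uparrow}N.\tag{2}$$

**Lemma 3.4.** *Let $\mathbf a$ be definable, and let the run at $p$ halt after probing $q_1,\dots,q_e$. The shifts of $\mathbf a$ and $\Phi(\mathbf a)$ satisfy*

$$\delta(p)=\sum_{i=0}^e(s_i-r_i)+\sum_{i=1}^e\delta(q_i).$$

*Proof.* For large $l$, (2) gives $[\![B_i]\!][l]=[\![S_{i-1}]\!][l+\delta(q_i)]$. Alternate this with (1), from $S_e$ down to $B_0=Y^{|p|}$. ∎

### 3.3 Tame forests

A forest $a$ is **tame** if both $a$ and $b=\Phi(a)$ are finite. The run at a node $p$ of $b$ then has $e\ge1$ probes. Otherwise, by (1), almost all $t_{pl}$ would be variables, and $b$ would be infinite.

For $l\ge r_e$, the term $t_{pl}$ is therefore a constant for the position $q_e(l+s_e-r_e)$. If this position is not a node of $a$, the run at $pl$ blocks there at once, and we call $pl$ a **regular** cell. The other cells of $b$ are **exceptional**.

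There are finitely many exceptional cells. Each node of $b$ has at most one regular child that blocks at a given position. So only finitely many cells of $b$ block at any given position.

The next lemma lets us apply hypotheses about λ-terms to tame forests.

**Lemma 3.5.** *Let $a$ be tame and $b=\Phi(a)$. There is $K$ such that, whenever all arities are at least $K$,*

$$\Phi(a^{N,R})=b^{N',R'}.$$

*The arities $N'_p,R'_p$ depend only on the run at $p$ and on the arities of the nodes it probes. If this run has a single probe $q$, then*

$$N'_p=N_q+s_0-r_0,\qquad R'_p=R_q+r_1-s_1.$$

*Proof.* Let $K_0$ exceed all entries of nodes and all indices of labels in $a$ and $b$. Let it also exceed the entries of the positions at which exceptional cells block. Let $K$ be at least $K_0$, and at least $K_0+r_i+s_i$ for all offsets of runs at nodes of $b$.

Passing from $a$ to $a^{N,R}$ leaves the runs at nodes of $b$ unchanged. It also leaves the runs at exceptional cells unchanged, since they never end or block at a position that is still a cell.

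Fix a node $p$ of $b$, and translate its run using the terms $A_q$ that define the padding. We claim that $[\![B_i]\!]$ is a list of $\ell_i$ terms followed by $Y^{|p|}{\uparrow}c_i$, and that the terms of this list are $\Omega$ from index $K_0$ on. Here $\ell_0=c_0=0$ and, with $d_i=N_{q_i}+s_{i-1}-r_{i-1}$,

$$\ell_i=R_{q_i}+\max(\ell_{i-1}-d_i,0),\qquad c_i=c_{i-1}+\max(d_i-\ell_{i-1},0).$$

Indeed, by (1) and (2), the stream $[\![B_i]\!]$ consists of instances of the $A_{q_il}$ for $l<R_{q_i}$, followed by $[\![B_{i-1}]\!]{\uparrow}d_i$. We have $A_{q_il}=\Omega$ for $l\ge K_0$, and $d_i\ge K_0$. The claim follows by induction.

Put $N'_p=c_e$ and $R'_p=\ell_e+r_e-s_e$; both are at least $K_0$. For $l\ge R'_p$, we get $[\![t_{pl}]\!]=y^{|p|}_{l-R'_p+N'_p}$, which produces the required copycat tree.

For $l<R'_p$, a child $pl$ that is not a node of $b$ is exceptional or regular. In the second case $[\![t_{pl}]\!]=\Omega$. In both cases it remains a cell. The formulas for $e=1$ are immediate. ∎

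## 4 Preimages of finite forests

Throughout Sections 4 and 5, we assume condition 2 of Theorem 1.4. By Fact 2.2 and Lemma 3.3, $\Phi$ is then injective on definable forests, and every padding is the image of a definable forest.

Call $a$ a **linear preimage** of a finite forest $b$ if $\Phi(a)=b$ and $\#a=\#b$. The goal of this section is the following.

**Theorem 4.1.** *Every finite $m$-forest $b$ has a unique linear preimage $\Psi(b)$. The run at each node $p$ of $b$ has exactly one probe $\varphi(p)$, and $\varphi$ is a bijection from the nodes of $b$ to those of $\Psi(b)$.*

### 4.1 Consequences of injectivity

**Lemma 4.2.** *If $a$ is tame and $a'\supsetneq a$ is finite, then $\Phi(a')\ne\Phi(a)$.*

*Proof.* Otherwise $a'$ is tame too, and the runs at the nodes of $\Phi(a)$ are the same on both forests. Pad $a$ and $a'$ with all arities equal to one large number. By Lemma 3.5, the two paddings have the same image. But they differ at any cell of $a$ that is a node of $a'$. This contradicts injectivity. ∎

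**Lemma 4.3.** *Let $a$ be tame and $q$ a node of $a$. There is a node of $\Phi(a)$ whose run has exactly one probe, that of $q$. In particular $\#a\le\#\Phi(a)$.*

*Proof.* Suppose there is none. Choose $l$ so that $ql$ is a cell of $a$ at which no exceptional cell blocks. Choose $j$ large, and put

$$a'=a+(ql:y^{|q|}_j).$$

Only the runs that block at $ql$ can change. Each is the run at a regular child of some node $p$ whose last probe is $q_e=q$. By assumption, $e\ge2$.

On $a'$, such a run probes $ql$ and continues with the term $S_{e-1}[j]$, where $S_{e-1}$ is the stream with which the run at $p$ last probed $q$. By (1), this term is a constant for the position $q_{e-1}(j+s_{e-1}-r_{e-1})$. If $j$ is large enough, this is not a node of $a'$, and the run blocks again.

There are finitely many such $p$, so one $j$ serves for all of them. Then $\Phi(a')=\Phi(a)$, contradicting Lemma 4.2. ∎

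### 4.2 Counting shifts

Surjectivity gives preimages of the paddings of $b$, but no bound on their complexity. The next lemma extracts a finite part common to infinitely many of them.

**Lemma 4.4.** *Let $b$ be finite. For each sufficiently large $L$, let $\mathbf b_L$ be a padding of $b$ with all arities at least $L$, and let $\mathbf a_L$ satisfy $\Phi(\mathbf a_L)=\mathbf b_L$. There is a finite $a$ with $\Phi(a)=b$ and $a\subseteq\mathbf a_L$ for infinitely many $L$.*

*Proof.* A node of $\mathbf b_L$ outside $b$ has an entry at least $L$. So at any fixed position, $\mathbf b_L$ agrees with $b$ for all large $L$.

Let $\mathcal S$ be the set of finite forests contained in infinitely many $\mathbf a_L$. It contains the empty forest. For $a\in\mathcal S$, monotonicity gives $\Phi(a)\subseteq b$. Hence $a$ is tame, and $\#a\le\#b$ by Lemma 4.3. Choose $a\in\mathcal S$ of maximal size, and keep only those $L$ with $a\subseteq\mathbf a_L$.

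Suppose $\Phi(a)\ne b$. Some node of $b$ is then a cell of $\Phi(a)$. Its run halts on every $\mathbf a_L$, so on $a$ it blocks at a cell $q$ that is a node of every $\mathbf a_L$.

By maximality of $a$, each label is equal to $\mathbf a_L(q)$ for only finitely many $L$. Passing to a subsequence, we may assume that $\mathbf a_L(q)=y^k_{j_L}$ with $k$ fixed and $j_L\to\infty$. Put $a_L=a+(q:y^k_{j_L})$.

Consider any of the finitely many cells $p$ of $\Phi(a)$ that block at $q$. On $a_L$, the run at $p$ continues with $S[j_L]$, for a stream $S$ that does not depend on $L$. For large $L$, this is the element of index $j_L+c$ of the base of $S$, for a constant $c$.

- Suppose this base is some $Y^{k'}$. The run halts, and $\mathbf b_L(p)=y^{k'}_{j_L+c}$. This is impossible, since $\mathbf b_L$ eventually agrees with $b$ at $p$.
- So the base is $\langle q'{*};E\rangle$ for a node $q'$ of $a$. For large $L$, the position $q'(j_L+c)$ is not a node of $a_L$, and the run blocks there.

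Thus $\Phi(a_L)=\Phi(a)$ for large $L$, contradicting Lemma 4.2. ∎

*Proof of Theorem 4.1.* **Existence.** Number the nodes of $b$ by a bijection $\nu$ onto $\{1,\dots,\#b\}$. Let $\mathbf b_L$ be the padding with

$$R_p=L,\qquad N_p=L+L^{\nu(p)}.$$

Choose definable forests $\mathbf a_L$ with $\Phi(\mathbf a_L)=\mathbf b_L$, and let $a$ be given by Lemma 4.4.

For infinitely many $L$, the runs at the nodes of $b$ are the same on $\mathbf a_L$ as on $a$. Write $\delta_L$ for the shifts of $\mathbf a_L$. Lemma 3.4 gives integers $c_p$ and $\mu_{pq}$, independent of $L$, such that

$$L^{\nu(p)}=c_p+\sum_{q\text{ node of }a}\mu_{pq}\,\delta_L(q).$$

Suppose $\#a<\#b$. Then the rows of the matrix $(\mu_{pq})$ satisfy a non-trivial linear relation, with coefficients $\kappa_p$. The non-zero polynomial $\sum_p\kappa_p(L^{\nu(p)}-c_p)$ has infinitely many roots, which is absurd.

So $\#a\ge\#b$, and Lemma 4.3 gives equality.

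**Single probes.** Let $a$ be any linear preimage of $b$. Lemma 4.3 assigns to each node $q$ of $a$ a node of $b$ whose only probe is $q$. This assignment is injective, hence bijective. Its inverse is $\varphi$.

**Uniqueness.** Let $a,a'$ be linear preimages of $b$, and let $K'$ be large. Since $\varphi$ is a bijection, we can solve the single-probe formulas of Lemma 3.5 node by node. This gives a padding of $a$ whose image is the padding of $b$ with all arities $K'$. The same holds for $a'$.

By injectivity, these paddings of $a$ and $a'$ coincide. Restricting them to the positions whose entries are smaller than all their arities gives $a=a'$. ∎

### 4.3 Matching nodes

**Lemma 4.5.** *The map $\Psi$ is monotone. Moreover, for every finite $b$:*

1. *the run on $\Psi(b)$ at each cell $p$ of $b$ blocks, before any probe, at a cell $\varphi(p)$;*
2. *this defines a bijection from the cells of $b$ to those of $\Psi(b)$;*
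3. *for each node $p$ of $b$, $\varphi$ maps the children of $p$ bijectively onto those of $\varphi(p)$.*

*In particular $m=n$, and $\varphi$ permutes the roots and preserves the length of positions.*

*Proof.* Let $b'\subseteq b$, and let $a'$ be the restriction of $\Psi(b)$ to the images under $\varphi$ of the nodes of $b'$. By (P1), each $\varphi(p)$ is a root or a child of $\varphi(p_0)$ for a proper prefix $p_0$ of $p$. So $a'$ is a forest.

The runs at nodes of $b'$ halt on $a'$, and every other node of $b$ needs a probe outside $a'$. Hence $\Phi(a')=b'$ and $a'=\Psi(b')$. This proves monotonicity, and shows that the maps $\varphi$ for $b'$ and $b$ agree.

For a cell $p$ and a label $w$, the forest $\Psi(b+(p{:}w))$ extends $\Psi(b)$ by one node, which is the only probe of the run at $p$. This proves item 1.

Adding nodes at two distinct cells of $b$ shows that $\varphi$ is injective on cells. If no run blocked at a cell $q$ of $\Psi(b)$, adding a node at $q$ would leave the image unchanged, contradicting Lemma 4.2. This proves item 2.

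When a cell $p$ becomes a node, the other cells keep their images. By item 2, the new cells on the two sides then correspond bijectively. These are the children of $p$ and of $\varphi(p)$, which gives item 3. For the last statement, apply item 2 to the empty forest and use item 3. ∎

For an arbitrary $m$-forest $\mathbf b$, let $\Psi(\mathbf b)$ be the union of the $\Psi(b)$ for finite $b\subseteq\mathbf b$. By (P2), $\Phi(\Psi(\mathbf b))=\mathbf b$. The correspondence $\varphi$ extends to $\mathbf b$, and each node of $\Psi(\mathbf b)$ is probed exactly once.

## 5 Characterization of bijective terms

So far, injectivity has been used only on paddings of tame forests. We still have to exclude input labels that no linear preimage uses.

**Example 5.1.** For $F=\lambda xz.\,x\,z\,(z\mathbf I)$, every finite forest has a linear preimage, in which the label $y^1_1$ never occurs. The one-node forest with that label is not tame, and $F$ is not injective.

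We rule this out by showing that $\Psi$ preserves definability.

### 5.1 Definability of preimages

**Lemma 5.2.** *Let $\mathbf a=\Psi(\mathbf b)$. Let $p$ be a node of $\mathbf b$ with offsets $r_0,s_0,r_1,s_1$, and put $q=\varphi(p)$ and $k=|p|$.*

1. *For $l\ge r_1$, we have $\varphi(pl)=q(l+s_1-r_1)$, and the run at $pl$ starts with its probe.*
2. *Let $p'$ be a node extending $p$, possibly $p$ itself, and let $j\ge r_0$. Then $\mathbf a(\varphi(p'))=y^k_j$ if and only if $\mathbf b(p')=y^k_{j+s_0-r_0}$. In that case, the run at $p'$ halts right after its probe.*
3. *Let $l\ge r_1$ and $j\ge r_0$. If the subtree of $\mathbf b$ at $pl$ is the copycat tree of $y^k_{j+s_0-r_0}$, then the subtree of $\mathbf a$ at $\varphi(pl)$ is the copycat tree of $y^k_j$.*

*Proof.* Item 1 is equation (1).

For item 2, put $q'=\varphi(p')$. The node $q$ is probed only once, with the stream $S_0$. By (P1), a label $y^k_j$ at $q'$ therefore sends the machine to $S_0[j]=y^k_{j+s_0-r_0}$, where it halts. This gives one direction.

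Conversely, let $b'$ be the restriction of $\mathbf b$ to the proper prefixes of $p'$. By Lemma 4.5, $p'$ is the only cell of $b'$ that blocks at $q'$. On $\Psi(b')+(q':y^k_j)$, the run at $p'$ halts as just described, and the runs at its children block at once. This forest is thus a linear preimage of $b'+(p':y^k_{j+s_0-r_0})$. We conclude by uniqueness.

For item 3, items 1 and 2 show that $\varphi(pl)$ has label $y^k_j$, and that all four offsets at $pl$ are zero.

Now suppose that the offsets vanish at a node $p'$ of the copycat tree. Apply items 1 and 2 to $p'$. They give $\varphi(p'l')=\varphi(p')l'$, show that this node has label $y^{|p'|}_{l'}$, and show that the offsets vanish at $p'l'$. The result follows by induction. ∎

**Lemma 5.3.** *If $\mathbf b$ is definable, so is $\Psi(\mathbf b)$.*

*Proof.* Let $\mathbf b=\mathcal N(\vec Z)$ and $\mathbf a=\Psi(\mathbf b)$. For a node $p$ of $\mathbf b$, take the numbers of abstractions and of arguments in the head normal form of $Z_p$. Add the same amount to both, to get $N_p\ge s_0$ and $R_p\ge r_1$. Then:

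- for $l\ge R_p$, the subtree at $pl$ is the copycat tree of $y^{|p|}_{l-R_p+N_p}$;
- no variable $y^{|p|}_j$ with $j\ge N_p$ occurs at $p$, or in a subtree at $pl$ with $l<R_p$.

For $q=\varphi(p)$, put

$$N_q=N_p-s_0+r_0,\qquad R_q=R_p-r_1+s_1.$$

By Lemma 5.2(1) and Lemma 4.5(3), $\varphi$ maps the first $R_p$ children of $p$ onto the first $R_q$ children of $q$. By Lemma 5.2(3) and (2) respectively, the two listed properties also hold for $\mathbf a$ at $q$, with $N_q$ and $R_q$.

Hence $\mathbf a$ is the infinite η-expansion of a tuple of closed Böhm-like trees. Their node at $q$ has $N_q$ abstractions, head variable $\mathbf a(q)$ and $R_q$ children. By Fact 2.3, it remains to check that these trees are partial computable.

First, $\Psi$ is computable on finite forests. Given $b$, run the following test in parallel on all finite $a$ with $\#a=\#b$. Check that the runs at the nodes of $b$ halt with the correct labels, each after at least one probe. Then check that the runs at the finitely many exceptional cells block. A successful test implies $\Phi(a)=b$, and the test succeeds on $\Psi(b)$ by Lemma 4.5(1).

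Now we compute along a position $q$, one entry at a time. Suppose the branch leading to its parent has been treated. By Lemma 4.5, we find $p$ with $\varphi(p)=q$ by trying the runs at the corresponding cells in turn. The head reduction of $Z_p$ ends exactly when $p$ is a node. In that case we obtain $\mathbf a(q)$ and the offsets from $\Psi$ applied to the branch leading to $p$. These determine $N_q$ and $R_q$. ∎

**Corollary 5.4.** *Every finite $n$-forest is a linear preimage. For every finite $b$ and every cell $p$ of $b$, the equation*

$$\Psi(b+(p{:}w))=\Psi(b)+(\varphi(p){:}v)$$

*defines a bijection between the labels $w$ at $p$ and the labels $v$ at $\varphi(p)$.*

*Proof.* Let $\mathbf a$ be a padding of a finite forest $a$. By Lemmas 3.3 and 5.3, $\Psi(\Phi(\mathbf a))$ is definable. It has the same image as $\mathbf a$, so it equals $\mathbf a$ by injectivity.

Hence $a\subseteq\Psi(b')$ for some finite $b'$. Then $a$ is tame, and $\varphi$ injects the nodes of $\Phi(a)$ into those of $a$. With Lemma 4.3, this gives $\#a=\#\Phi(a)$.

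Thus $\Phi$ and $\Psi$ are mutually inverse on finite forests, and they preserve size. The second statement follows, since $p$ is the only cell that blocks at $\varphi(p)$. ∎

### 5.2 Hereditary permutators

We can now read the shape of the $F_j$ off the runs. Let $\gamma$ be the forest of the terms $G_j=F_j\,y^0_0\cdots y^0_{n-1}$, and let $G_g$ be the term at position $g$. Let $\pi$ be the permutation of the roots given by $\varphi$.

**Lemma 5.5.** *The forest $\gamma$ has no cell, and $\gamma(j)=y^0_{\pi(j)}$ for each root $j$. For each node $g$, the map $l\mapsto\gamma(gl)$ is a bijection from $\mathbb N$ onto the variables of level $|g|$.*

*Proof.* Let $g=g_1\cdots g_{2d-1}$ have odd length, and write $g^{(i)}$ for its prefix of length $2i-1$. Put $p=g_1g_3\cdots g_{2d-1}$.

Say that $g$ is **reached** if there is a forest $a$, consisting of one branch $q_1,\dots,q_{d-1}$ in which $q_i$ has label $y^i_{g_{2i}}$, with the following properties.

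- The nodes of $\Phi(a)$ are the proper prefixes of $p$.
- We have $t_p=G_g\sigma$, and each $q_i$ is probed with the stream $(G_{g^{(i)}j}\,\sigma)_j$.

Here $B^i$ denotes the base created by the probe of $q_i$, and $\sigma$ is the substitution

$$y^0_j\mapsto\langle j\rangle,\qquad Y^{2i-1}\mapsto Y^i\ \ (i\le d),\qquad Y^{2i}\mapsto B^i\ \ (i<d).$$

We show by induction on $d$ that all positions of length $2d-1$ are reached, siblings sharing the same $a$, and that the statement holds for the labels at lengths $2d-1$ and $2d$. The roots are reached with the empty forest.

*Labels at length $2d-1$.* The run at $p$ begins with the instance under $\sigma$ of the head machine run from $(G_g\mid Y^{2d-1})$. By Lemma 4.5, it arrives at a constant for $q_d=\varphi(p)$. So $g$ is a node, and $\gamma(g)\sigma$ is this constant.

If $d=1$, this means that $\gamma(g)=y^0_{\pi(g)}$. If $d>1$, then $q_d=q_{d-1}l$ for some $l$, which forces $\gamma(g)=y^{2d-2}_l$. As $g$ ranges over its siblings, so does $p$. By Lemma 4.5(3), $l$ then ranges bijectively over $\mathbb N$, as required.

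In both cases, the stream with which $q_d$ is to be probed is $(G_{gj}\sigma)_j$.

*Labels at length $2d$.* Give $q_d$ a label $y^i_j$, where $1\le i\le d$. After the probe, the state is

$$(G_{g^{(i)}j}\,\sigma\mid B^d).$$

This is an instance of $(G_{g^{(i)}j}\mid Y^{2i})$, with $Y^{2i}$ sent to $B^d$.

By Corollary 5.4, the run halts without another probe. So $g^{(i)}j$ is a node. Its label has odd level, because variables of even level are sent to constants. If this label is $y^{2i'-1}_{j'}$, the output label at $p$ is $y^{i'}_{j'}$.

For $i<d$, the induction hypothesis shows that the input labels of level $i$ give the output labels of level $i$, bijectively. By Corollary 5.4, the whole correspondence of labels is a bijection. So it also maps the labels of level $d$ bijectively onto those of level $d$. This says that $j\mapsto\gamma(gj)$ is a bijection onto the variables of level $2d-1$.

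*The next length.* When $q_d$ has label $y^d_j$, the final stream of the run at $p$ is $(G_{gjl}\,\sigma')_l$, where $\sigma'$ extends $\sigma$ by $Y^{2d}\mapsto B^d$. So all the positions $gjl$ are reached, with the forest $a+(q_d:y^d_j)$. ∎

*Proof of Theorem 1.4.* Condition 3 implies condition 1 by Fact 1.1, and condition 1 clearly implies condition 2.

Assume condition 2. Then $m=n$ by Lemma 4.5. Consider a node $g$ of the Böhm tree of $G_j$, with $N$ abstractions and $R$ arguments. Its children $l\ge R$ in $\gamma$ have the labels $y^{|g|}_{l-R+N}$.

By Lemma 5.5, the $R$ arguments are therefore solvable, and their head variables enumerate without repetition the $N$ variables abstracted at $g$. In particular $N=R$. The only free variable of the tree is its head $y^0_{\pi(j)}$.

So $H_j=\lambda x.\,F_j\,x\cdots x$ is a hereditary permutator, and $H_j\,y^0_{\pi(j)}$ has the same tree as $G_j$. By Fact 2.2, these two terms are equal in $\mathcal H^*$. This is condition 3. ∎

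Corollary 1.5 consists of the cases $n=m=1$ and $n=2$, $m=1$, together with Fact 1.1.

## 6 Directions for future work

Our proof does not settle the question for the extensional sensible theories strictly below $\mathcal H^*$, such as Morris's theory $\mathcal H^+$. The difficulty lies in Section 5.1. Lemma 5.3 gives a preimage only up to infinite η-expansion, and in a finer theory this is not enough to invoke injectivity in Corollary 5.4. One would have to show that the infinite η-expansions introduced by $\vec F$ are invisible in the theory at hand.

A second direction concerns calculi with sums, such as the probabilistic λ-calculus. There the approximants must have bags of arbitrary size, and their coefficients matter. It would be interesting to know whether the dimension argument of Section 4.2 extends to the full extensional Taylor expansion.
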